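\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Asymptotic Bounds for Majority Colourings of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a colouring $C$ of a digraph, let $s_C(v)$ count the out-neighbours of $v$ that share its colour.
Knox and \v{S}\'{a}mal, and independently Gir\~{a}o, Kittipassorn and Popielarz, showed that lists of size $k$ always admit a colouring with $s_C(v) \leq 2d^+(v)/k$ for all $v$.
We show that for odd $k$ they always admit one with $s_C(v) \leq 2d^+(v)/(k+1) + 61\sqrt{d^+(v)}$ for all $v$.
The case $k=3$ gives the majority $3$-colouring conjecture, for lists and for all digraphs, up to an additive square-root term.
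We also show that every digraph of maximum out-degree $\Delta$ has a $k$-colouring with $s_C(v) \leq d^+(v)/(k-1) + 5\sqrt{k\,d^+(v)\log (2\Delta)}$ for all $v$.
The constant $1/(k-1)$ is optimal for every $k \geq 2$.
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no parallel edges, though two opposite edges are allowed.
We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of a vertex $v$, and put $d^+(v) = |N^+(v)|$.
For a colouring $C$ of the vertices, let
$$s_C(v) = |\{w \in N^+(v) \mid C(w) = C(v)\}|.$$
We call $C$ an \emph{$\eta$-majority colouring} if $s_C(v) \leq \eta d^+(v)$ for all $v$.
If each vertex $v$ has a list $L(v) \subseteq \N$ and $C(v) \in L(v)$ for all $v$, then $C$ is an \emph{$L$-colouring}.
A digraph is \emph{$\eta$-majority $k$-choosable} if lists of size at least $k$ always admit an $\eta$-majority $L$-colouring.
We write $[N]$ for $\{1, \ldots, N\}$ and $\log$ for the natural logarithm.

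Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved that every digraph has a $1/2$-majority colouring with four colours, and conjectured that three are enough.
Anholcer, Bosek and Grytczuk~\cite{ABG} extended the four-colour result to lists, and obtained the constant $2/3$ for lists of size three.
Knox and \v{S}\'{a}mal~\cite{KS} and Gir\~{a}o, Kittipassorn and Popielarz~\cite{GKP} then proved that every digraph is $2/k$-majority $k$-choosable.
Regular tournaments show that no constant below $1/\lceil k/2 \rceil$ works for all digraphs, which leaves a gap when $k$ is odd.
It is asked in~\cite{GKP} whether every digraph is $1/m$-majority $(2m-1)$-colourable, or even $1/m$-majority $(2m-1)$-choosable.

As far as we know, later progress has been confined to special classes and to the fractional relaxation; see~\cite{BM} for a recent account.
The three-colour conjecture holds, for instance, when the chromatic number is at most $6$ or the out-degrees are at most $4$~\cite{ALSS}, and for almost all random digraphs~\cite{ACKK}.
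The known results for large out-degrees either bound the in-degrees~\cite{KOSZW}, require the minimum out-degree to be at least logarithmic in the number of vertices~\cite{KOSZW, CXY}, or concern tournaments~\cite{GKP}.
Our first theorem closes the gap up to a lower-order term, with no assumption on the digraph.

\begin{thm} \label{thm:Lists}
Let $k \geq 2$ be an integer, and let $G$ be a digraph with lists $L$ of size at least $k$.
Then $G$ has an $L$-colouring $C$ such that
$$s_C(v) \leq \frac{d^+(v)}{\lceil k/2 \rceil} + 61\sqrt{d^+(v)} \qquad \text{for every } v \in V(G).$$
\end{thm}

Thus, for odd $k$ and any $\varepsilon > 0$, every digraph of minimum out-degree at least $(61/\varepsilon)^2$ is $(2/(k+1) + \varepsilon)$-majority $k$-choosable.
For lists of size three, this replaces $2/3$ by $1/2 + \varepsilon$.

The tournaments mentioned above have small out-degree, so one may hope for a still smaller constant when the out-degrees are large.
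Our second theorem lowers $2/k$ to $1/(k-1)$, for both parities of $k$.
Ordinary $k$-colouring is the case $N = k$.

\begin{thm} \label{thm:Palette}
Let $N \geq k \geq 2$ and $\Delta \geq 1$ be integers.
Let $G$ be a digraph with all out-degrees at most $\Delta$, and with lists $L(v) \subseteq [N]$ of size at least $k$.
Then $G$ has an $L$-colouring $C$ such that
$$s_C(v) \leq \frac{d^+(v)}{k-1} + 5\sqrt{N d^+(v) \log (2\Delta)} \qquad \text{for every } v \in V(G).$$
\end{thm}

Neither the in-degrees nor the number of vertices appear in this bound.
Taking $N = k = m+2$ and using $1/m - 1/(m+1) \geq (m+2)^{-2}$, we obtain the following.

\begin{cor} \label{cor:Exact}
Let $m \geq 2$ be an integer.
A digraph with maximum out-degree $\Delta$ and minimum out-degree at least $25(m+2)^5 \log (2\Delta)$ has a $1/m$-majority colouring with $m+2$ colours.
\end{cor}

Since $m + 2 \leq 2m-1$ for $m \geq 3$, this answers the colouring question of~\cite{GKP} for these digraphs whenever $m \geq 3$.
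They include all digraphs whose out-degrees have a common, sufficiently large value.
Such digraphs also show that the leading term of Theorem~\ref{thm:Palette} cannot be improved, and likewise that of Theorem~\ref{thm:Lists} when $k = 3$.

\begin{thm} \label{thm:Lower}
For all integers $k \geq 2$ and $d \geq 1$, there is a digraph with all out-degrees equal to $(k-1)d$ in which every $k$-colouring $C$ has a vertex $v$ with $s_C(v) \geq d$.
\end{thm}

We do not settle the conjecture of~\cite{KOSZW}: because of the error terms, our bounds improve on $2d^+(v)/k$ only at vertices of large out-degree.
For $k \geq 4$ we also do not know whether $s_C(v) \leq (1/(k-1) + o(1))d^+(v)$ can be achieved with an error term that depends on neither $N$ nor $\Delta$.

\section{Proof of Theorem~\ref{thm:Lists}}

The proofs in this section and the next remain valid if $G$ has loops.
We may therefore add a loop at each vertex of out-degree $0$, and assume that all out-degrees are positive.

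Both proofs start from the vertex weights in Lemma~\ref{lem:Weights}, a damped version of the Perron--Frobenius weights used in~\cite{KS} and~\cite{GKP} (the latter credits the argument to Ball and Alon).
In those papers the weights define a function to be minimized.
We use them instead to decide the order in which the vertices are coloured.

\begin{lemma} \label{lem:Weights}
There are real numbers $x_v \geq 1$, for $v \in V(G)$, such that
\begin{equation} \label{eq:weights}
\sum_{u \in N^-(w)} \frac{x_u}{d^+(u)} < 2x_w \qquad \text{for every } w \in V(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_{uw} = 1/d^+(u)$ for $w \in N^+(u)$, let $A_{uw} = 0$ otherwise, and let ${\bf 1}$ be the all-ones vector.
As $A$ is stochastic, the series ${\bf x} = \sum_{n \geq 0} 2^{-n} (A^\top)^n {\bf 1}$ converges.
Its sum satisfies ${\bf x} \geq {\bf 1}$ and $A^\top {\bf x} = 2({\bf x} - {\bf 1})$.
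\end{proof}

We also need the solution of the Koml\'{o}s conjecture by Guo, Fang and Lu~\cite{GFL}; see~\cite{KL} for a simpler proof with a larger constant.
Put $K = 3\sqrt{2\pi}$.

\begin{thm}[\cite{GFL}] \label{thm:Komlos}
For any finitely many vectors ${\bf a}_1, \ldots, {\bf a}_n$ in a space $\R^U$, each of Euclidean norm at most $1$, there are signs $\varepsilon_i \in \{-1, 1\}$ with $\|\sum_i \varepsilon_i {\bf a}_i\|_\infty \leq K$.
\end{thm}

We pass from signs to colours by the standard device of rounding one binary digit at a time~\cite{LSV}.

\begin{lemma} \label{lem:Round}
Let $W$, $U$ and $Q$ be finite sets.
For each $w \in W$, let $p_w$ be a probability distribution on $Q$, and let ${\bf a}_w \in \R^U$ have Euclidean norm at most $1$.
Then there is a map $C: W \to Q$ such that $p_w(C(w)) > 0$ for all $w$ and
$$\Big\| \sum_{w:\, C(w) = c} {\bf a}_w - \sum_{w \in W} p_w(c)\, {\bf a}_w \Big\|_\infty \leq \sqrt{2} K \qquad \text{for every } c \in Q.$$
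\end{lemma}

\begin{proof}
Each $p_w$ is a limit of distributions with the same support and dyadic rational values, and there are only finitely many maps $C$.
So we may assume that every $p_w(c)$ is a multiple of $2^{-n}$, for some $n \geq 1$.

For each $w$, the integers $2^n p_w(c)$ have even sum, so the colours $c$ for which $2^n p_w(c)$ is odd can be split into pairs.
To each such pair $(c, c')$ at $w$ we associate the vector in $(\R^U)^Q$ whose block $c$ is ${\bf a}_w$, whose block $c'$ is $-{\bf a}_w$, and whose other blocks are zero.
These vectors have norm at most $\sqrt{2}$.
Apply Theorem~\ref{thm:Komlos} to all of them together, after dividing by $\sqrt{2}$.
If the pair $(c, c')$ at $w$ receives the sign $\varepsilon$, add $\varepsilon 2^{-n}$ to $p_w(c)$ and subtract the same amount from $p_w(c')$.

Each $p_w$ is still a probability distribution, its support has not grown, and its values are now multiples of $2^{-(n-1)}$.
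For each $c$, the vector $\sum_w p_w(c) {\bf a}_w$ has changed by at most $\sqrt{2} K 2^{-n}$ in every coordinate.
After $n$ such steps each $p_w$ is concentrated on a single colour $C(w)$, and the total change is at most $\sqrt{2} K \sum_{i=1}^{n} 2^{-i} < \sqrt{2} K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lists}]
Let $m = \lceil k/2 \rceil$, so that $k \geq 2m - 1$.
We may assume that every list has size exactly $k$.
With the weights of Lemma~\ref{lem:Weights}, put
$$V_i = \{v \in V(G) \mid 4^i \leq x_v < 4^{i+1}\} \qquad \text{for } i \geq 0.$$
We colour these sets in decreasing order of $i$.

Suppose that every $V_j$ with $j > i$ has been coloured.
For $w \in V_i$, let $b(w)$ be the number of out-neighbours of $w$ in these sets.
At most $m-1$ colours occur more than $b(w)/m$ times among these out-neighbours.
Hence $L(w)$ contains $m$ colours that each occur at most $b(w)/m$ times among them.
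Let $p_w$ be the uniform distribution on $m$ such colours.

Let $U = \bigcup_{j \geq i} V_j$.
For $w \in V_i$, define ${\bf a}_w \in \R^U$ by
$${\bf a}_w(u) = \frac{2^{j-i}}{\sqrt{8 d^+(u)}} \qquad \text{if } u \in N^-(w) \cap V_j \text{ with } j \geq i,$$
and ${\bf a}_w(u) = 0$ if $u \notin N^-(w)$.
By~\eqref{eq:weights},
\begin{equation} \label{eq:column}
\|{\bf a}_w\|_2^2 \leq \frac{1}{8 \cdot 4^i} \sum_{u \in N^-(w)} \frac{x_u}{d^+(u)} < \frac{2x_w}{8 \cdot 4^i} < 1.
\end{equation}
Colour $V_i$ by the map given by Lemma~\ref{lem:Round}.
Since $p_w(c) \leq 1/m$, for every $u \in V_j$ with $j \geq i$ and every colour $c$ we have
\begin{equation} \label{eq:level}
|\{w \in N^+(u) \cap V_i \mid C(w) = c\}| \leq \frac{|N^+(u) \cap V_i|}{m} + 4K\, 2^{i-j} \sqrt{d^+(u)}.
\end{equation}

When all vertices have been coloured, consider any $u \in V_j$.
By the choice of $p_u$, at most $b(u)/m$ out-neighbours of $u$ in $\bigcup_{i > j} V_i$ have colour $C(u)$.
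Summing~\eqref{eq:level} over $i \leq j$ with $c = C(u)$ accounts for the other out-neighbours, and gives
$$s_C(u) \leq \frac{b(u)}{m} + \frac{d^+(u) - b(u)}{m} + 8K \sqrt{d^+(u)}.$$
As $8K < 61$, the theorem follows.
\end{proof}

\begin{remark}
The leading term does not depend on Theorem~\ref{thm:Komlos}.
Fix $\varepsilon \in (0,1)$, and colour the vertices $w \in V_i$ independently according to $p_w$.
For $u \in U$ with $n_u = |N^+(u) \cap V_i| > 0$, put
$$z_u = \frac{\varepsilon^2}{8d^+(u)} \qquad \text{and} \qquad T_u = \frac{\log (k/z_u)}{4\varepsilon}.$$
Let $E_u$ be the event that some colour of $L(u)$ occurs more than $(1/m + \varepsilon) n_u + T_u$ times in $N^+(u) \cap V_i$.
By Hoeffding's inequality, $E_u$ has probability at most $z_u \exp(-2\varepsilon^2 n_u)$.
By~\eqref{eq:column}, the sum of $z_{u'}$ over the $u' \in U$ that share an out-neighbour in $V_i$ with $u$ is at most $\varepsilon^2 n_u$.
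So the product of the corresponding terms $1 - z_{u'}$ is at least $\exp(-2\varepsilon^2 n_u)$, and the general Local Lemma~\cite[Lemma~5.1.1]{AS} lets us avoid every $E_u$.
By~\eqref{eq:weights}, a vertex $u \in V_j$ has out-neighbours in only $O(\log (2d^+(u)))$ of the sets $V_i$ with $i \leq j$.
This gives $s_C(u) \leq (1/m + \varepsilon) d^+(u) + O_{k, \varepsilon}(\log^2 (2d^+(u)))$.
\end{remark}

\section{Proof of Theorem~\ref{thm:Palette}}

We build a fractional colouring one colour at a time, and round it as we go.
The difficulty is that rounding at heavy vertices may disturb very light vertices, and correcting these may in turn affect the heavy ones.
To prevent this, we divide $G$ into layers by weight and forbid one colour in each layer.
The fractional colouring of a layer can then be fixed by looking only a bounded number of layers ahead.
Losing one colour at each vertex is what produces the denominator $k-1$.

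The fractional values come from a standard consequence of Brouwer's fixed point theorem.

\begin{lemma} \label{lem:Fixed}
Let $S$ be a finite set, let $\mu_v \geq 0$ for $v \in S$, and let $B = \prod_{v \in S} [0, \mu_v]$.
Given continuous functions $g_v: B \to \R$ for $v \in S$, there is a point ${\bf y} \in B$ such that $g_v({\bf y}) \geq 0$ whenever $y_v > 0$, and $g_v({\bf y}) \leq 0$ whenever $y_v < \mu_v$.
\end{lemma}

\begin{proof}
Take a fixed point of the continuous map $B \to B$ whose $v$-th coordinate is $\min\{\mu_v, \max\{0, y_v + g_v({\bf y})\}\}$.
\end{proof}

For the rounding we use the symmetric Local Lemma~\cite[Corollary~5.1.2]{AS}.
It states that if each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ of the others, and $eq(D+1) \leq 1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:Palette}]
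Put $\Lambda = 2\Delta$, and for $v \in V(G)$ let
$$r_v = \sqrt{2N d^+(v) \log \Lambda} \qquad \text{and} \qquad \theta_v = \frac{d^+(v)}{k-1} + r_v.$$

\smallskip\noindent\emph{Layers.}
Take the weights of Lemma~\ref{lem:Weights}.
Let $H = \max_v \lfloor \log_\Lambda x_v \rfloor$, and define the \emph{layer} of $v$ to be $t(v) = H - \lfloor \log_\Lambda x_v \rfloor \geq 0$.
If $w \in N^+(v)$, then $x_w > x_v/\Lambda$ by~\eqref{eq:weights}, and so $t(w) \leq t(v) + 1$.

Call $c \in [N]$ \emph{available} at $v$ if $c \in L(v)$ and $N$ does not divide $t(v) + c$.
At least $k-1$ colours are available at each vertex.
For $c \in [N]$ put
$$\sigma(v, c) = \left\lceil \frac{t(v) + c}{N} \right\rceil;$$
this will be the stage at which $v$ considers the colour $c$.
Note that
\begin{equation} \label{eq:stages}
1 \leq \sigma(v, 1) \leq \sigma(v, 2) \leq \cdots \leq \sigma(v, N) \leq \sigma(v, 1) + 1.
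\end{equation}
If $c$ is available at $v$, then $t(v) + c + 1 \leq N\sigma(v,c)$.
Hence
\begin{equation} \label{eq:closed}
\sigma(w, c) \leq \sigma(v, c) \quad \text{if $c$ is available at $v$ and $w \in N^+(v)$.}
\end{equation}

Let $W_j = \{w \mid \sigma(w, N) = j\}$ and $U_j = \{u \mid \sigma(u, 1) \leq j\}$.
If $w \in W_j$ and $u \in U_j$, then $t(w) \geq (j-2)N + 1$ and $t(u) \leq jN - 1$.
So $t(u) - t(w) \leq 2N-2$, and therefore $x_u > x_w/\Lambda^{2N-1}$.
Each in-neighbour of $w$ in $U_j$ thus contributes more than $x_w/(\Delta \Lambda^{2N-1})$ to the sum in~\eqref{eq:weights}, which shows that
\begin{equation} \label{eq:indegree}
|N^-(w) \cap U_j| < \Lambda^{2N} \qquad \text{for every } w \in W_j.
\end{equation}

\smallskip\noindent\emph{The procedure.}
We maintain numbers $p_v(c) \geq 0$, initially all zero, with $\sum_c p_v(c) \leq 1$ for every $v$.
The \emph{load} of $c$ at $v$ is the current value of
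$$f_v(c) = \sum_{w \in N^+(v)} p_w(c).$$
At all times $\sum_c f_v(c) \leq d^+(v)$.
Stage $j$, for $j = 1, 2, \ldots$, consists of two steps.

\emph{Step 1.}
For $c = 1, \ldots, N$ in turn, let $S$ be the set of vertices $v$ at which $c$ is available and $\sigma(v, c) = j$.
For $v \in S$ put $\mu_v = 1 - \sum_{c' < c} p_v(c')$.
By~\eqref{eq:stages}, such a vertex has already considered its available colours smaller than $c$, and no others.
Apply Lemma~\ref{lem:Fixed} with variables $y_v = p_v(c)$ and functions $g_v = \theta_v - f_v(c)$ for $v \in S$, keeping all other values fixed.
This sets $p_v(c) \in [0, \mu_v]$ for each $v \in S$ so that, at this moment,
\begin{itemize}
\item[(a)] if $p_v(c) > 0$ then $f_v(c) \leq \theta_v$;
\item[(b)] if $p_v(c) < \mu_v$ then $f_v(c) \geq \theta_v$.
\end{itemize}

\emph{Step 2.}
For each $w \in W_j$ choose a colour $C(w)$ with $p_w(C(w)) > 0$, and replace $p_w$ by the indicator function of $C(w)$.
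Make these choices so that, for every $u \in U_j$ and $c \in [N]$, the load $f_u(c)$ changes by less than $r_u$.
The values $p_w(c)$ for $w \in W_j$ are never altered again.

We shall show that Step~2 is always possible.
First we record the following property of the procedure, valid for as long as it runs.
\begin{itemize}
\item[(c)] Suppose that $c$ is available at $v$ and $\sigma(v, c) = j$.
After $p_v(c)$ has been set, $f_v(c)$ can change only in Step~2 of stages $j$ and $j+1$, and it changes by less than $r_v$ each time.
\end{itemize}
Indeed, let $w \in N^+(v)$.
By~\eqref{eq:closed}, no later application of Lemma~\ref{lem:Fixed} alters $p_w(c)$.
By~\eqref{eq:stages} and~\eqref{eq:closed}, we have $\sigma(w, N) \leq j+1$, so $w$ is coloured by the end of stage $j+1$.
Finally, $v \in U_j \subseteq U_{j+1}$, so the guarantee of Step~2 applies to $v$ in both stages.

\smallskip\noindent\emph{Step 2 is possible.}
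Suppose that the procedure has completed Step~1 of stage $j$, and let $v \in W_j$.
We claim that $\sum_c p_v(c) = 1$.
By~\eqref{eq:stages}, the vertex $v$ has considered each of its available colours, either in stage $j-1$ or in stage $j$.
If the claim fails, then (b) applied to each of these colours $c$, so $f_v(c) \geq \theta_v$ when $p_v(c)$ was set.
Step~2 has been performed at most once since then.
By (c), we now have
$$f_v(c) > \theta_v - r_v = \frac{d^+(v)}{k-1}$$
for at least $k-1$ colours $c$.
This contradicts $\sum_c f_v(c) \leq d^+(v)$, and proves the claim.

We may therefore choose the colours $C(w)$, for $w \in W_j$, independently at random according to the distributions $p_w$.
For $u \in U_j$ with an out-neighbour in $W_j$, let $E_u$ be the event that some load $f_u(c)$ changes by at least $r_u$.
The change in $f_u(c)$ is a sum of at most $d^+(u)$ independent random variables of mean zero, each lying in an interval of length $1$.
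By Hoeffding's inequality, $E_u$ has probability at most
$$q = 2N \exp\left(-2r_u^2/d^+(u)\right) = 2N\Lambda^{-4N}.$$
The event $E_u$ is determined by the colours on $N^+(u) \cap W_j$.
By~\eqref{eq:indegree}, at most $\Delta \Lambda^{2N}$ of the events, including $E_u$ itself, involve any of these colours.
Since $\Lambda \geq 2$ and $N \geq 2$,
$$eq \Delta \Lambda^{2N} = eN\Lambda^{1-2N} \leq eN2^{1-2N} < 1.$$
The Local Lemma now gives a choice of colours as required in Step~2.

\smallskip\noindent\emph{Conclusion.}
After finitely many stages every vertex is coloured.
Let $v$ be a vertex and let $c = C(v)$.
Then $p_v(c)$ was given a positive value in Step~1, so $c$ is available at $v$; in particular $c \in L(v)$.
The final value of $f_v(c)$ is $s_C(v)$, so (a) and (c) give
$$s_C(v) \leq \theta_v + 2r_v = \frac{d^+(v)}{k-1} + 3\sqrt{2N d^+(v) \log \Lambda}.$$
As $3\sqrt{2} < 5$, this completes the proof.
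\end{proof}

\section{Proof of Theorem~\ref{thm:Lower}}

Thomassen~\cite{Tho} showed that for every $d$ there is a digraph of minimum out-degree at least $d$ with no directed cycle of even length.
By deleting edges, we obtain such a digraph $T$ with all out-degrees equal to $d$.
As is well known, every $2$-colouring of $T$ has a vertex whose out-neighbours all share its colour.
Otherwise we could keep moving to an out-neighbour of the other colour, and would eventually close an even cycle.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Let $P$ be the disjoint union of $d$ complete digraphs, each with $(k-1)d + 1$ vertices.
For every set $X \subseteq V(P)$ of size $(k-2)d$, add a new copy $T_X$ of $T$ together with all edges from $T_X$ to $X$.
Every vertex of the resulting digraph has out-degree $(k-1)d$.

Suppose that $C$ is a colouring with colours from $[k]$ such that $s_C(v) < d$ for all $v$.
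In each of the complete digraphs, each colour is used at most $d$ times, so all $k$ colours are used.
Hence some set $X \subseteq V(P)$ consists of exactly $d$ vertices of each of the colours $3, \ldots, k$ (with $X = \emptyset$ if $k = 2$).
None of these colours can appear on $T_X$.
So $T_X$ is $2$-coloured, and one of its vertices has $d$ out-neighbours of its own colour, a contradiction.
\end{proof}

\end{document}
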